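\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{eg}[thm]{Example}
\numberwithin{equation}{section}
\renewcommand{\labelenumi}{(\roman{enumi})}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\D}{\mathcal{D}}
\renewcommand{\H}{\mathcal{H}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\N}{\mathcal{N}}
\renewcommand{\P}{\mathcal{P}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\fA}{\mathfrak{A}}
\newcommand{\fB}{\mathfrak{B}}
\newcommand{\fK}{\mathfrak{K}}
\newcommand{\fL}{\mathfrak{L}}
\newcommand{\fM}{\mathfrak{M}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\phi}{\varphi}
\newcommand{\ol}{\overline}
\newcommand{\ip}[1]{\langle #1 \rangle}
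\newcommand{\rg}{\mathsf{r}}
\newcommand{\so}{\mathsf{s}}
\newcommand{\Mult}{\operatorname{Mult}}
\newcommand{\spn}{\operatorname{span}}
\newenvironment{sbmatrix}{\left[\begin{smallmatrix}}{\end{smallmatrix}\right]}

\begin{document}

\title[Commutant Lifting and Quotients of Tensor Algebras]%
{Commutant Lifting\\ and Quotients of Tensor Algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{47A20, 47L55, 46E22}

\begin{abstract}
The Davidson--Le commutant lifting theorem extends to all completely contractive
representations of any quotient of a product of tensor algebras. Among weak-$*$
closed subalgebras of products of matrix algebras, it extends to no other algebra.
In particular, it holds for a multiplier algebra exactly when that algebra comes from
a complete Nevanlinna--Pick kernel. For an arbitrary operator algebra, commutant
lifting is equivalent to a form of Beurling's theorem, and it can fail for Dirichlet
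algebras.
\end{abstract}
\maketitle

\section{Introduction}\label{S:intro}

An operator commuting with a Hilbert space contraction can be lifted, with no
increase in norm, to the commutant of the minimal isometric dilation. This theorem of
Sz.-Nagy and Foia\c{s} \cite{SF} was extended to row contractions by Frazho \cite{Fr}
and Popescu \cite{Pop1}, and to representations of the tensor algebra of a
C*-correspondence by Muhly and Solel \cite{MS2}.

When the operators satisfy relations, lifting theorems usually assume purity. Ball,
Trent and Vinnikov \cite{BTV} treat co-invariant subspaces of multiples of a complete
Nevanlinna--Pick space, and Popescu \cite{Pop4} treats pure row contractions in a
noncommutative variety. Davidson and Le \cite{DL} removed this assumption for finite
commuting row contractions. They lift the commutant to the Arveson dilation
\cite{Arv3}, which has a normal summand in addition to copies of the Drury--Arveson
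shift. Clou\^atre and Hartz \cite{CH} later obtained dilations of the same shape for
regular unitarily invariant complete Nevanlinna--Pick kernels.

The conclusion of the Davidson--Le theorem makes sense for any unital operator
algebra $\A$. A completely contractive representation is \emph{extremal} if it is a
direct summand of each of its co-extensions; the Arveson dilation is an example. We
say that $\A$ has \emph{commutant lifting} if the following holds. Whenever $\rho$ is
a completely contractive representation on $\H$, $\sigma$ is an extremal co-extension
of $\rho$, and $X\in\rho(\A)'$, there is $Y\in\sigma(\A)'$ with
\[ P_\H Y=XP_\H \quad\text{and}\quad \|Y\|=\|X\| . \]
No purity or weak-$*$ continuity is assumed. Properties of this kind are studied by
Muhly and Solel \cite{MS1} and by Davidson and Katsoulis \cite{DK}. Our aim is to
determine which algebras have this one. Throughout, a \emph{product} is an
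$\ell^\infty$ direct product over an arbitrary index set.

\begin{thm}\label{T:main}
Let $\A$ be a unital operator algebra.
\begin{enumerate}
\item If $\A$ is a complete quotient of a product of tensor algebras, then $\A$ has
commutant lifting.
\item The converse holds if $\A$ is a weak-$*$ closed subalgebra of a product of
matrix algebras.
\item If $\A$ is finite dimensional, then it has commutant lifting if and only if it
is a complete quotient of a single tensor algebra.
\end{enumerate}
\end{thm}

Every multiplier algebra is of the type described in (ii), and for these the answer
can be given in terms of kernels.

\begin{thm}\label{T:mult}
Let $k$ be a positive semidefinite kernel on a set, with no zeros on the diagonal.
Then $\Mult(\H_k)$ has commutant lifting if and only if there is a complete
Nevanlinna--Pick kernel $s$ on the same set such that $\Mult(\H_k)=\Mult(\H_s)$
completely isometrically.
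\end{thm}

For commuting tuples we obtain the following explicit statement. Let
$1\le n\le\infty$. Fix numbers $c_\alpha\ge0$, indexed by the nonzero finitely
supported multi-indices in $n$ variables, with $c_\alpha>0$ when $|\alpha|=1$. Define
$a_\gamma>0$ by the formal identity
$\sum a_\gamma z^\gamma=(1-\sum c_\alpha z^\alpha)^{-1}$. Let $M$ be the tuple of
coordinate multipliers on the Hilbert space with orthogonal basis $\{z^\gamma\}$ and
$\|z^\gamma\|^2=1/a_\gamma$.

\begin{thm}\label{T:tuples}
Let $T$ be a commuting $n$-tuple on $\H$ with
$\sum c_\alpha T^\alpha T^{*\alpha}\le I$. Then $T$ has a co-extension
$M^{(\nu)}\oplus U$, where $\nu$ is a cardinal and $U$ is a commuting normal tuple
with $\sum c_\alpha U^\alpha U^{*\alpha}=I$. For any such co-extension and any $X$
commuting with $T$, there is $Y$ commuting with $M^{(\nu)}\oplus U$ such that
$P_\H Y=XP_\H$ and $\|Y\|=\|X\|$.
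\end{thm}

The theorem of \cite{DL} is the case in which $n<\infty$ and
$\sum c_\alpha z^\alpha=z_1+\dots+z_n$.

For a quotient of a single tensor algebra, Theorem~\ref{T:main}(i) follows quickly
from \cite{MS2} by compression, in the spirit of \cite{DL}. The main new points are
the passage to products, which is what reaches arbitrary representations of
multiplier algebras, and the converse. Both rest on Theorem~\ref{T:beurling}, which
shows that for \emph{every} operator algebra, commutant lifting is equivalent to a
Beurling theorem in the extremal representations. The link between Beurling's theorem
on a function space and the complete Nevanlinna--Pick property is due to McCullough
and Trent \cite{MT}; see Luo, McCullough and Tsikalas \cite{LMT} for pairs of
kernels. Parts (ii) and (iii) of Theorem~\ref{T:main} may be read as a noncommutative
form of the Agler--McCarthy universality theorem \cite{AM}. Here no kernel or
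generators are given in advance, and the algebra need not have a character.

Davidson and Katsoulis \cite{DK} showed that Dirichlet and semi-Dirichlet algebras
have unique minimal extremal co-extensions, as tensor algebras do. In
Section~\ref{S:fail} we construct a Dirichlet algebra which nevertheless fails
commutant lifting.

Two limitations should be noted. Our converses concern the property defined above,
and not the weaker variants in \cite{DK}, where the co-extension is restricted or may
depend on $X$. Also, outside the setting of (ii) and (iii), we have the criterion of
Theorem~\ref{T:beurling} but no structure theorem.

\section{Background}\label{S:back}

Operator algebras are norm closed and unital, and homomorphisms are unital. A
\emph{module} over $\A$ is a Hilbert space $\H$ with a completely contractive
representation of $\A$, which we omit from the notation. Thus a matrix
$a\in\fM_{m,k}(\A)$ acts from $\H^{(k)}$ to $\H^{(m)}$, and $a^*$ acts in the other
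direction. The symbol $\|a\|$ always means the norm in $\fM_{m,k}(\A)$. A
\emph{module map} is a bounded intertwiner. We write $[\,\cdot\,]$ for closed span,
and $\xi\eta^*$ for the rank one operator $\ip{\,\cdot\,,\eta}\xi$.

A module $\K\supset\H$ is a \emph{co-extension} of $\H$ if $P_\H:\K\to\H$ is a module
map. The module $\H$ is extremal if it is invariant in each of its co-extensions. It
is immediate that direct sums and direct summands of extremal modules are extremal.
Every module has an extremal co-extension, by a theorem of Dritschel and McCullough
\cite{DMc}; see also \cite[Section~2]{DK}.

Suppose that $\A$ is a subalgebra of a C*-algebra $\fB$. By Arveson's dilation theorem
\cite{Arv1}, every module $\H$ is a semi-invariant subspace for some
$*$-representation $\pi$ of $\fB$. Then $[\pi(\A)\H]$ is a co-extension of $\H$. So if
$\H$ is extremal, it is invariant for $\pi(\A)$.

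Let $E$ be a C*-correspondence over a unital C*-algebra $\D$, with unital left action.
Each $\xi\in E^{\otimes j}$ defines a creation operator $L_\xi\eta=\xi\otimes\eta$ of
norm $\|\xi\|$ on the Fock module $\bigoplus_{j\ge0}E^{\otimes j}$, where
$E^{\otimes0}=\D$. The \emph{tensor algebra} $\T_+(E)$ is the closed span of these
operators. By \cite[Section~3]{MS2}, its modules correspond to the pairs consisting of
a $*$-representation of $\D$ on $\H$ and a contraction
$\tilde T:E\otimes_\D\H\to\H$ which intertwines the left actions of $\D$. The
correspondence is $L_\xi h=\tilde T(\xi\otimes h)$ for $\xi\in E$. When $\D=\bC$ and
$\dim E=n\le\infty$, this is the noncommutative disk algebra $\fA_n$, whose modules
are the row contractions. Its weak-$*$ closure is denoted by $\fL_n$.

For a kernel $k$ on a set $\Omega$, let $\H_k$ be the associated Hilbert space, with
kernel functions $k_x$. A matrix valued function $\Phi$ is a contractive multiplier
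exactly when $(I-\Phi(x)\Phi(y)^*)k(x,y)$ is positive semidefinite. A kernel $s$ with
no zeros on the diagonal is a \emph{complete Nevanlinna--Pick kernel} if every
function satisfying this condition for $s$ on a finite set extends to a contractive
multiplier. By the McCullough--Quiggin and Agler--McCarthy theorems \cite{McC,Q,AM},
this happens exactly when $\Omega$ can be partitioned so that $s$ vanishes between
different parts, and on each part
\begin{equation}\label{E:cnp}
 s(x,y)=\frac{\delta(x)\ol{\delta(y)}}{1-\ip{\beta(x),\beta(y)}} .
\end{equation}
Here $\delta$ has no zeros and $\beta$ maps into the open unit ball of a Hilbert
space. Finally, let $n<\infty$ and let $F$ be a finite subset of the open unit ball of
$\bC^n$. Evaluation on $F$ is a weak-$*$ continuous complete quotient map of $\fL_n$
onto the multiplier algebra of the kernel $(1-\ip{z,w})^{-1}$ on $F$ \cite{DP,AP}.

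\section{Commutant Lifting}\label{S:CLT}

Call a module $\P$ \emph{projective} if for every module map $X:\P\to\H$ and every
co-extension $\K$ of $\H$, there is a module map $Y:\P\to\K$ with $P_\H Y=X$ and
$\|Y\|=\|X\|$. This is the strong orthoprojectivity of \cite{MS1}.

Let $\J\subset\fM_{m,1}(\A)$ be a subspace with $\J\A\subset\J$. A \emph{row over
$\J$} is a finite matrix $b=[r_1\ \dots\ r_N]$ with columns $r_i\in\J$. If $\P$ is a
module, $Q$ is the projection onto $[\J\P]\subset\P^{(m)}$ and $\|b\|\le1$, then
$0\le bb^*\le Q$. We say that \emph{Beurling's theorem holds for $\J$ on $\P$} if $Q$
is in the strong closure of these operators $bb^*$.

The equivalence of (i) and (ii) below is formal. The proof that (iv) implies (ii)
combines duality, as in Sarason's work \cite{Sar}, with a normed version of the
equational criterion for flatness.

\begin{thm}\label{T:beurling}
For any operator algebra $\A$, the following are equivalent.
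\begin{enumerate}
\item $\A$ has commutant lifting.
\item Every extremal module is projective.
\item On every extremal module, Beurling's theorem holds for all $\J$.
\item On every extremal module, Beurling's theorem holds for $\J=a\,\fM_{k,1}(\A)$
whenever $a=\begin{sbmatrix}I\\t\end{sbmatrix}$ with $t\in\fM_{l,k}(\A)$.
\end{enumerate}
\end{thm}

\begin{proof}
To get (i) from (ii), lift the map $XP_\H$. Conversely, assume (i), and let $\P$ be
extremal. Given $X:\P\to\H$ and $\K$, choose an extremal co-extension $\K'$ of $\K$.
Lift $\begin{sbmatrix}0&0\\X&0\end{sbmatrix}$ from $\P\oplus\H$ to an operator $Z$ on
$\P\oplus\K'$, and take $Y=P_\K Z|_\P$. This proves (ii). Clearly (iii) implies (iv).

(ii)$\Rightarrow$(iii). Let $\P$ be extremal. Since $0\le bb^*\le Q$ and we may
replace $\P$ by a finite multiple of itself, it suffices to show for one vector
$\xi\in\P^{(m)}$ that
\[ \|Q\xi\|\le\delta:=\sup\{\|b^*\xi\| : b\text{ is a row over }\J,\ \|b\|\le1\}. \]
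Embed $\A$ in a C*-algebra $\fB$. For $r_1,\dots,r_N\in\J$, the function
\[ \phi\mapsto\delta^2\phi\Big(\sum r_ir_i^*\Big)-\sum\|r_i^*\xi\|^2 \]
has a non-negative maximum on the state space of $\fM_m(\fB)$. These continuous affine
functions form a convex cone. By the Hahn--Banach theorem, there is one state at which
all of them are non-negative. Its GNS representation provides a $*$-representation of
$\fB$ on a space $\K$ and a unit vector $\eta\in\K^{(m)}$ with
$\|r^*\xi\|\le\delta\|r^*\eta\|$ for all $r\in\J$.

The subspace $\H=[r^*\eta:r\in\J]$ is co-invariant in $\K$. The formula
$X^*r^*\eta=r^*\xi$ defines a module map $X:\P\to\H$ with $\|X\|\le\delta$. Lift it to
$Y:\P\to\K$. Then
\[ r^*\xi=Y^*r^*\eta=r^*Y^{(m)*}\eta \quad\text{for all } r\in\J . \]
Hence $Q\xi=QY^{(m)*}\eta$, which has norm at most $\delta$.

(iv)$\Rightarrow$(ii). Let $\P$ be extremal, let $X:\P\to\H$ be a contractive module
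map, and let $\K$ be a co-extension of $\H$. Give the algebraic tensor product
$\P\otimes\ol\K$ the trace norm. Let $\N$ be the span of the elements
$y\xi\otimes\ol\zeta-\xi\otimes\ol{y^*\zeta}$, where $y\in\A$. The bounded functionals
that vanish on $\N$ correspond isometrically to the module maps $Y:\P\to\K$, through
$\xi\otimes\ol\zeta\mapsto\ip{Y\xi,\zeta}$. Let $f$ be the functional on
$\P\otimes\ol\H$ given by $X$. By the Hahn--Banach theorem, it is enough to prove that
\begin{equation}\label{E:flat}
 |f(u)|\le\|w\|_1 \quad\text{when } u\in\P\otimes\ol\H,\ w\in\P\otimes\ol\K
 \text{ and } u-w\in\N .
\end{equation}

Write $u-w=\sum_{j=1}^l\big(y_j\xi_j\otimes\ol{\zeta_j}
-\xi_j\otimes\ol{y_j^*\zeta_j}\big)$, and fix $\eps>0$. Choose a finite dimensional
subspace $F\subset\P$ containing all $\xi_j$ and $y_j\xi_j$, such that
$u,w\in F\otimes\ol\K$. There are a basis $e=(e_i)\in\P^{(k)}$ of $F$ and a vector
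$\eta\in\K^{(k)}$ with
\[ w=\sum e_i\otimes\ol{\eta_i} \quad\text{and}\quad \|e\|\,\|\eta\|\le\|w\|_1+\eps . \]
Indeed, take a singular value decomposition of $w$ and complete it with small vectors
$e_i$, for which $\eta_i=0$. Write $u=\sum e_i\otimes\ol{h_i}$ with $h\in\H^{(k)}$.
Also write $y_j\xi_j=\lambda_je$ and $\xi_j=\lambda_j'e$ with scalar rows
$\lambda_j,\lambda_j'$. Let $t\in\fM_{l,k}(\A)$ have rows $\lambda_j-y_j\lambda_j'$.
Then $te=0$, and comparing coefficients of the $e_i$ gives $h=\eta+t^*\zeta$. After
multiplying $t$ and dividing $\zeta$ by a large constant, we may assume that
$\|e\|\,\|\zeta\|\le\eps$.

Put $a=\begin{sbmatrix}I\\t\end{sbmatrix}$, so that
$ae=\begin{sbmatrix}e\\0\end{sbmatrix}$ and
$h=a^*\begin{sbmatrix}\eta\\ \zeta\end{sbmatrix}$. By (iv), there is a net of matrices
$c$ over $\A$ with $\|ac\|\le1$, such that the vectors $v_c=(ac)^*ae$ satisfy
$acv_c\to ae$. Thus $cv_c\to e$ and $\|v_c\|\le\|e\|$. The vector $c^*h$ is the same
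whether it is computed in $\H$ or in $\K$, and it equals
$(ac)^*\begin{sbmatrix}\eta\\ \zeta\end{sbmatrix}$. Applying $X$ entrywise, we get
\[
 |f(u)|=|\ip{Xe,h}|=\lim|\ip{Xv_c,c^*h}|
 \le\|e\|(\|\eta\|+\|\zeta\|)\le\|w\|_1+2\eps .
\]
This proves \eqref{E:flat}.
\end{proof}

One consequence is that every module has a canonical minimal extremal co-extension.

\begin{lem}\label{L:minimal}
Suppose that $\A$ has commutant lifting, and let $\P$ and $\P'$ be extremal
co-extensions of $\H$. Let $\M\subset\P$ and $\M'\subset\P'$ be the closed submodules
generated by $\H$. Then $\M$ reduces $\P$, and the identity on $\H$ extends to a
unitary module map of $\M$ onto $\M'$.
\end{lem}

\begin{proof}
Lift $P_\H:\P\to\H$ to a contractive module map $Y:\P\to\M'$. For $h\in\H$ we have
$P_\H Yh=h$, and hence $Yh=h$. By symmetry, $Y$ is unitary from $\M$ onto $\M'$. When
$\P'=\P$, the module map $Y$ is a contractive idempotent with range $\M$, so it is the
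orthogonal projection onto $\M$.
\end{proof}

Say that a subalgebra $\A$ of a C*-algebra $\fB$ has \emph{factorization} if, for all
$t\in\fM_{l,k}(\A)$ and $\eps>0$, there is an invertible element $c$ of $\fM_k(\A)$
such that $\|c^*(I+t^*t)c-I\|\le\eps$ in $\fM_k(\fB)$.

\begin{lem}\label{L:factor}
An algebra with factorization has commutant lifting.
\end{lem}

\begin{proof}
An extremal module $\P$ is an $\A$-invariant subspace for a $*$-representation of
$\fB$. Let $a=\begin{sbmatrix}I\\t\end{sbmatrix}$, choose $c$ as above with $\eps<1$,
and put $b=(1+\eps)^{-1/2}ac$. Then $\|b\|\le1$, and
$\|b\xi\|^2\ge\frac{1-\eps}{1+\eps}\|\xi\|^2$ for $\xi\in\P^{(k)}$. Since $c$ is
invertible, $b\P^{(k)}=a\P^{(k)}$. So $\frac{1-\eps}{1+\eps}Q\le bb^*\le Q$, and
Theorem~\ref{T:beurling}(iv) holds.
\end{proof}

The next lemma adapts the classical construction of a spectral factor from the inverse
of a Toeplitz operator. For Fock space, compare \cite{Pop2}.

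\begin{lem}\label{L:tensor}
Every product of tensor algebras has factorization.
\end{lem}

\begin{proof}
When $\eps\le1/2$, the defining inequality forces $\|c\|^2\le3/2$ and
$\|c^{-1}\|^2\le2(1+\|t\|^2)$. Hence factorization passes to products, and we need
only consider $\A=\T_+(E)$ inside the C*-algebra that it generates on the Fock module.
Replacing $\D$ and $E$ by $\fM_k(\D)$ and $\fM_k(E)$, we may take $k=1$. Put
$T=I+t^*t$. We will solve $c^*Tc=I$ exactly when the entries of $t$ are finite sums of
creation operators. Such a solution has $\|c\|\le1$, so the general case follows by
approximation.

Let $\mathcal S=\ol{\A+\A^*}$. Each $L_\xi^*L_\eta$ is a creation operator or the
adjoint of one, so $\A^*\mathcal S\A\subset\mathcal S$. Let $\gamma_z$, for $|z|=1$,
be the gauge action, given by $\gamma_z(L_\xi)=z^jL_\xi$ for $\xi\in E^{\otimes j}$.
Let $\omega=1\in\D$ be the vacuum vector. For $s\in\mathcal S$ and $j\ge0$, the
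Fourier coefficient of $s$ of order $-j$ is $L_\eta^*$, where $\eta$ is the component
of $s^*\omega$ in $E^{\otimes j}$. So by Fej\'er's theorem, if $s^*\omega=\omega$ then
$s$ lies in $\A$ and has constant term $1$.

The function $\gamma_z(T)$ is a Laurent polynomial in $z$ which is invertible on the
circle. Its inverse is analytic near the circle, and thus has absolutely summable
Fourier coefficients. Hence $T^{-1}\omega=\sum_{j\ge0}\xi_j$ with
$\xi_j\in E^{\otimes j}$ and $\sum\|\xi_j\|<\infty$. Put $x=\sum L_{\xi_j}\in\A$. Its
constant term $g=\ip{\omega,T^{-1}\omega}$ is positive and invertible in $\D$.

The element $s=x^*T\in\mathcal S$ satisfies $s^*\omega=Tx\omega=\omega$. So $s\in\A$,
with constant term $1$. Now $sx=x^*Tx$ is a self-adjoint element of $\A$, and
therefore equals its constant term $g$. Put $c=xg^{-1/2}$ and $d=g^{-1/2}s$. Then
$c^*Tc=dc=I$. Finally, $I-cd$ is an idempotent in $\A$ with constant term $0$. Its
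range lies in $\bigoplus_{j\ge N}E^{\otimes j}$ for every $N$, so $cd=I$.
\end{proof}

The subspace $\P'$ in the next proof is the maximal piece used by Bhat, Bhattacharyya
and Dey \cite{BBD} and by Popescu \cite{Pop4}.

\begin{lem}\label{L:quotient}
If $\A$ has commutant lifting, then so does $\A/J$ for every proper closed ideal $J$.
\end{lem}

\begin{proof}
Let $\P$ be an extremal $\A/J$-module, let $X:\P\to\H$ be a map of $\A/J$-modules, and
let $\K$ be a co-extension of $\H$ over $\A/J$. Choose an extremal co-extension
$\tilde\P$ of $\P$ over $\A$, and lift $XP_\P$ to $Y:\tilde\P\to\K$. The co-invariant
subspace $\P'=\tilde\P\ominus[J\tilde\P]$ is an $\A/J$-module which co-extends $\P$.
So $\P$ is invariant in $\P'$. Since $J\K=0$, the map $Y$ vanishes on $[J\tilde\P]$.
Therefore $Y|_{\P'}$ is a module map, and $Y|_\P$ is the required lifting.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{T:main}(i)}]
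Combine Lemmas~\ref{L:factor}, \ref{L:tensor} and~\ref{L:quotient}.
\end{proof}

\section{The Converse}\label{S:converse}

Through the proof of Theorem~\ref{T:main}(iii), $\A$ denotes a finite dimensional
algebra with commutant lifting. We have to find a correspondence inside $\A$. Our
guide is the fact that for a kernel of the form \eqref{E:cnp}, the reciprocal $1/s$
has exactly one positive square. We will construct a substitute for $1/s$, and use
Beurling's theorem to count its positive squares.

By Lemma~\ref{L:minimal}, each vector $\xi$ in an extremal module lies in the finite
dimensional reducing subspace $[\A\A^*\xi]$. So every extremal module is a direct sum
of finite dimensional extremal modules that are \emph{irreducible}, in the sense of
having no proper reducing subspace.

\begin{lem}\label{L:model}
Up to unitary equivalence, there are only finitely many irreducible extremal modules
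$\P_v$, and $\A$ acts completely isometrically on $\P=\bigoplus_v\P_v$. Regard $\A$ as
a subalgebra of $\B(\P)$, and put $\R=\A'$ and $\D=\A\cap\A^*$. Then
\[ \spn\A\A^*=\bigoplus_v\B(\P_v) \quad\text{and}\quad \spn\R\R^*=\D' . \]
\end{lem}

\begin{proof}
First let $\A$ act on any finite direct sum of inequivalent $\P_v$'s. For $y\in\A$ and
$\lambda>0$, the projection onto the graph of $\lambda y$ has $(1,1)$ entry
$(I+\lambda^2y^*y)^{-1}$. By Theorem~\ref{T:beurling}(iv), this entry lies in
$\spn\A\A^*$. Differentiating in $\lambda^2$ at $0$ and polarizing gives
$\A^*\A\subset\spn\A\A^*$. So this span is the C*-algebra generated by $\A$, namely
$\bigoplus\B(\P_v)$. In particular, there are at most $(\dim\A)^2$ summands. Now let
$\P$ be the sum of all of them. Every module is a compression of a multiple of $\P$,
so the action on $\P$ is completely isometric.

Let $\M$ be a submodule of $\P^{(m)}$. Its minimal extremal co-extension is finite
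dimensional, and hence is a summand of some $\P^{(N)}$. Therefore
$P_\M=\theta\theta^*$ for some $\theta\in\fM_{m,N}(\R)$. Applying this to graphs of
elements of $\R$, we see as before that $\spn\R\R^*=\mathrm C^*(\R)$. We also see that
$\M$ is invariant for $\R'$. Taking $\M=\A\xi$, where the entries of $\xi$ form a
basis of $\P$, gives $\R'=\A$. Thus $\mathrm C^*(\R)'=\D$.
\end{proof}

Choose one minimal projection $p_u$ in each simple summand of $\D$. There is a finite
set $W\subset\bigcup_u\D p_u$ with $\sum_{w\in W}ww^*=I$. Put
\[ m_u=\dim\A p_u \quad\text{and}\quad n_v=\dim\P_v . \]
At this point we do not know that the indices $u$ and $v$ are related.

\begin{lem}\label{L:mu}
The map $\mu(x\otimes\ol y)=xy^*$ is a linear bijection of
$\bigoplus_u\A p_u\otimes\ol{\A p_u}$ onto $\bigoplus_v\B(\P_v)$. In particular,
$\sum_um_u^2=\sum_vn_v^2$.
\end{lem}

\begin{proof}
The map is onto by Lemma~\ref{L:model}, because $xy^*=\sum_w(xw)(yw)^*$ for
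$x,y\in\A$. Suppose that $\sum_{u,i}x_{ui}y_{ui}^*=0$, where $(x_{ui})_i$ is a basis
of $\A p_u$ and $y_{ui}\in\A p_u$. Multiply by elements of $\R$ on the left and of
$\R^*$ on the right. This gives $\sum x_{ui}ty_{ui}^*=0$ for all
$t\in\spn\R\R^*=\D'$. Restriction maps $\D'$ onto $\bigoplus_u\B(p_u\P)$. Hence
$\sum_i(x_{ui}\xi)(y_{ui}\eta)^*=0$ for each $u$ and all $\xi,\eta\in\P$. The linear
independence of the $x_{ui}$ now forces $y_{ui}=0$.
\end{proof}

The inverse of $\mu$ is our substitute for $1/s$. The following lemma is the heart of
the argument.

\begin{lem}\label{L:vacuum}
The projections can be relabelled as $p_v$, one for each $\P_v$, so that the following
holds. There are vectors $e_v\in p_v\P_v$ such that $y\mapsto ye_v$ is a bijection of
$\A p_v$ onto $\P_v$. There is also a finite directed graph with vertices $v$, range
map $\rg$ and source map $\so$, and for each edge $j$ an element
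$b_j\in p_{\rg(j)}\A p_{\so(j)}$, such that
\begin{equation}\label{E:defect}
 p_v-\sum_{\rg(j)=v}b_jb_j^*=e_ve_v^* .
\end{equation}
\end{lem}

\begin{proof}
Identify $\B(\P_v)$ with $\P_v\otimes\ol{\P_v}$, and let
$\kappa_{uv}:\P_v\otimes\ol{\P_v}\to\A p_u\otimes\ol{\A p_u}$ be the corresponding
block of $\mu^{-1}$. It commutes with the action of $\A$ on each tensor factor
separately. So it belongs to $V_{uv}\otimes\ol{V_{uv}}$, where $V_{uv}$ is the space
of $\A$-linear maps from $\P_v$ to $\A p_u$. It is a Hermitian tensor, since $\mu$
respects adjoints. Therefore
\[ \kappa_{uv}=\sum_{j\in I_{uv}}\eps_j\,\phi_j\otimes\ol{\phi_j}, \]
where the sets $I_{uv}$ are disjoint, $\eps_j=\pm1$, and $(\phi_j)_{j\in I_{uv}}$ is
linearly independent in $V_{uv}$. In particular,
\begin{equation}\label{E:squares}
 \xi\xi^*=\sum_u\sum_{j\in I_{uv}}\eps_j\,\phi_j(\xi)\phi_j(\xi)^*
 \quad\text{for }\xi\in\P_v .
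\end{equation}
Let $\pi_{uv}$ be the number of $j\in I_{uv}$ with $\eps_j=1$. We claim that
\begin{equation}\label{E:count}
 \sum_v\pi_{uv}n_v\le m_u \quad\text{for every } u .
\end{equation}

Let $x=[x_1\ \dots\ x_m]$ list a basis of each of the spaces $\A p_u$, with
$x_i\in\A p_{u(i)}$. Let $q$ be the diagonal matrix with entries $p_{u(i)}$, so that
$xq=x$. Expanding the first factors in $\sum ww^*=I$ yields a column $z=qz$ over $\A$
with $xz=I$. The range of $q-zx$ on $\P^{(m)}$ is $q\P^{(m)}\cap\ker x$. The
projection onto this range is $q-Z$, where $Z$ is the projection onto $x^*\P$. By
Theorem~\ref{T:beurling}(iii), $q-Z$ is a limit of operators $bb^*$ with $b$ a matrix
over $\A$.

Given a self-adjoint $S\in\fM_m(\bigoplus\B(\P_v))$, apply $\mu^{-1}$ entrywise, and
let $S^{[u]}$ be the component in $(\A p_u)^m\otimes\ol{(\A p_u)^m}$. This is a
Hermitian tensor. It is positive semidefinite when $S=bb^*$, since
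$rr^*=\sum_w(rw)(rw)^*$ for each column $r$ of $b$. Consequently
$Z^{[u]}\le q^{[u]}$. The tensor $q^{[u]}$ has rank $m_u$. So $Z^{[u]}$ has at most
$m_u$ positive squares.

We now count these squares exactly. The map $x^*$ is injective and takes $\P_v$ into
$\P_v^{(m)}$. So we can choose bases $(f_{vl})_{l=1}^{n_v}$ of the spaces $\P_v$ such
that the vectors $x^*f_{vl}$ are orthonormal. Then
$Z=\sum(x^*f_{vl})(x^*f_{vl})^*$. With $\phi_j$ acting entrywise,
\[
 Z^{[u]}=\sum_{v,l}\sum_{j\in I_{uv}}
 \eps_j\,\phi_j(x^*f_{vl})\otimes\ol{\phi_j(x^*f_{vl})} .
\]
The vectors $\phi_j(x^*f_{vl})$ in this sum are linearly independent. To see this,
suppose that $\psi_{vl}\in V_{uv}$ and $\sum_{v,l}\psi_{vl}(x_i^*f_{vl})=0$ for all
$i$. Multiplying on the left by $y\in\A$ gives $\sum_{v,l}\psi_{vl}(tf_{vl})=0$ for
$t=yx_i^*$. By Lemma~\ref{L:mu}, these operators $t$ span $\bigoplus\B(\P_v)$. So the
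vectors $tf_{vl}\in\P_v$ can be prescribed at will, and every $\psi_{vl}$ is zero.
Hence $Z^{[u]}$ has exactly $\sum_v\pi_{uv}n_v$ positive squares, and \eqref{E:count}
follows.

By \eqref{E:squares}, we have $\sum_u\pi_{uv}\ge1$ for each $v$. Therefore
\[
 \sum_vn_v^2\le\sum_{u,v}\pi_{uv}n_v^2
 \le\sum_u\Big(\sum_v\pi_{uv}n_v\Big)^2\le\sum_um_u^2 .
\]
By Lemma~\ref{L:mu}, equality holds throughout. The first equality says that each
column of $[\pi_{uv}]$ has sum $1$. The second says that each row has at most one
nonzero entry. The third says that \eqref{E:count} is an equality. So after
relabelling, $[\pi_{uv}]$ is the identity matrix and $m_v=n_v$.

Let $\phi_v^+:\P_v\to\A p_v$ be the only map with a positive sign in
\eqref{E:squares}. Since $\xi\xi^*\le\phi_v^+(\xi)\phi_v^+(\xi)^*$, it is injective,
and hence bijective. Define $e_v$ by $\phi_v^+(e_v)=p_v$. Then $\phi_v^+(ye_v)=y$ for
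$y\in\A p_v$, and in particular $p_ve_v=e_v$. Regard each $j\in I_{uv}$ with
$\eps_j=-1$ as an edge from $u$ to $v$, and put
$b_j=\phi_j(e_v)=p_v\phi_j(e_v)\in p_v\A p_u$. Then \eqref{E:defect} is
\eqref{E:squares} for $\xi=e_v$.
\end{proof}

The remaining step uses a version of Popescu's Poisson kernel \cite{Pop3}.

\begin{proof}[\textbf{Proof of Theorem~\ref{T:main}(iii)}]
One direction is contained in (i). For the other, keep the notation of
Lemma~\ref{L:vacuum}. Put $p=\sum p_v$, and define $\Phi(t)=\sum_jb_jtb_j^*$ on
$\bigoplus_v\B(p_v\P)$. The range of $\mathrm{id}-\Phi$ contains
$p-\Phi(p)=\sum e_ve_v^*$, and is invariant under $t\mapsto r_1tr_2^*$ for
$r_1,r_2\in\R$. Given $\xi\in p_v\P$, there is $r\in\R$ which vanishes on $\P_v^\perp$
and satisfies $r(ye_v)=y\xi$ for $y\in\A p_v$. So the range contains $\xi\eta^*$ for
all $\xi,\eta\in p_v\P$. Thus $\mathrm{id}-\Phi$ is onto, and hence injective.

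The sequence $\Phi^N(p)$ decreases to a fixed point of $\Phi$, which must be $0$. For
a path $\tau=j_1\cdots j_N$, write $b_\tau=b_{j_1}\cdots b_{j_N}$, with $b_\tau=p_v$
for the path of length zero at $v$. Taking traces and telescoping, respectively, we
obtain
\begin{equation}\label{E:pure}
 \lim_{N\to\infty}\sum_{|\tau|=N}\|b_\tau\|^2=0 \quad\text{and}\quad
 p=\sum_\tau(b_\tau e_{\so(\tau)})(b_\tau e_{\so(\tau)})^* .
\end{equation}
In particular, the vectors $b_\tau e_v$ with $\so(\tau)=v$ span $p\P_v$. So the
$b_\tau$ span $p\A p$, and $\A$ is generated by $\D$ and the $b_j$.

Let $E=\bigoplus_j\D p_{\rg(j)}\otimes p_{\so(j)}\D$. Here $\D p_{\rg(j)}$ is regarded
as a Hilbert space with a left action of $\D$, and $p_{\so(j)}\D$ as a right Hilbert
$\D$-module. By Section~\ref{S:back}, a $\T_+(E)$-module amounts to a
$*$-representation $\rho$ of $\D$ together with operators
$T_j=\rho(p_{\rg(j)})T_j\rho(p_{\so(j)})$ such that
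$\sum_{\rg(j)=v}T_jT_j^*\le\rho(p_v)$ for each $v$. Taking $T_j=b_j$ gives a
completely contractive homomorphism $\Theta$ of $\T_+(E)$ onto $\A$.

Represent $\T_+(E)/\ker\Theta$ completely isometrically on $\H$, and view this as a
homomorphism $\rho$ of $\A$. It is bounded because $\A$ is finite dimensional, and it
remains to show that it is completely contractive. Put
\[ D_v=\Big(\rho(p_v)-\sum_{\rg(j)=v}\rho(b_j)\rho(b_j)^*\Big)^{1/2}, \]
and define $V:\P\otimes\H\to\H$ by $V(ye_v\otimes h)=\rho(y)D_vh$ for $y\in\A p_v$.
Then $V(a\otimes I)=\rho(a)V$ for $a\in\A$. By \eqref{E:pure} and another telescoping
sum,
\[ V(p\otimes I)V^*=\sum_\tau\rho(b_\tau)D_{\so(\tau)}^2\rho(b_\tau)^*=\rho(p) . \]
Since $\sum_wwpw^*=I$ and $\rho$ is a $*$-homomorphism on $\D$, it follows that
$VV^*=I$. So $\rho(a)=V(a\otimes I)V^*$ is completely contractive.
\end{proof}

Now let $\A$ be a weak-$*$ closed subalgebra of $\prod_{i\in I}\fM_{d_i}$. For a
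finite nonempty set $F\subset I$, let $\A_F$ be the quotient of $\A$ by the ideal of
elements whose coordinates in $F$ vanish.

\begin{lem}\label{L:limit}
The algebra $\A$ is a complete quotient of $\prod_F\A_F$.
\end{lem}

\begin{proof}
Fix a cofinal ultrafilter on the directed set of all $F$. Given a bounded family
$(a_F)$, choose a bounded family of representatives in $\A$ and take its weak-$*$
limit. The $i$th coordinate of this limit is the norm limit of the $i$th coordinates
of the $a_F$, which are well defined once $i\in F$. So we obtain a well defined
completely contractive homomorphism $\prod_F\A_F\to\A$. The diagonal map is a
completely contractive right inverse for it.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{T:main}(ii)}]
If $\A$ has commutant lifting, then so does each $\A_F$, by Lemma~\ref{L:quotient}. By
(iii), each $\A_F$ is a complete quotient of a tensor algebra. A product of complete
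quotient maps is a complete quotient map, so Lemma~\ref{L:limit} finishes the proof.
\end{proof}

We do not know whether every operator algebra with commutant lifting is a complete
quotient of an algebra with factorization.

\section{Failure of Commutant Lifting for Dirichlet Algebras}\label{S:fail}

A subalgebra $\A$ of a C*-algebra $\fB$ is \emph{Dirichlet} if $\A+\A^*$ is dense in
$\fB$. In that case, every $\A$-invariant subspace $\P$ for a $*$-representation
$\pi_0$ of $\fB$ is extremal. Indeed, dilate a co-extension of $\P$ to a
$*$-representation $\pi$. The compressions of $\pi$ and $\pi_0$ to $\P$ agree on $\A$,
and hence on $\fB$. So $\|\pi(a)\xi\|=\|\pi_0(a)\xi\|=\|P_\P\pi(a)\xi\|$ for $a\in\A$
and $\xi\in\P$, and $\P$ is invariant. The following example shows that the Dirichlet
property still cannot replace factorization in Lemma~\ref{L:factor}.

\begin{eg}
Fix $0<\eps<1/3$. Let $\Gamma$ be multiplication by the variable on
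$L=L^2([\eps/2,\eps]\cup[1/\eps,2/\eps])$, and let $\fK$ be the compact operators on
$L$. Put
\[
 \A=\{x\oplus\Gamma x\Gamma^{-1}:x\in\fK+\bC I\}
 \subset\fB=(\fK\oplus\fK)+\bC I .
\]
Suppose that a pair $(s,t)$ of self-adjoint trace class operators annihilates
$x\oplus\Gamma x\Gamma^{-1}$ for all $x\in\fK$. Then $s=-\Gamma^{-1}t\Gamma$. Taking
adjoints shows that $t$ commutes with $\Gamma^2$. As $t$ is compact and $\Gamma^2$ has
no eigenvalues, $t=0$ and $s=0$. Hence $\A$ is Dirichlet.

The module $\K=L\oplus L$ and its submodule $\P=\{(h,\Gamma h):h\in L\}$ are therefore
extremal, and $\K$ is a co-extension of $\H=\P^\perp=\{(\Gamma h,-h):h\in L\}$. Define
a module map $X:\P\to\H$ by $X(h,\Gamma h)=P_\H(h,0)$. We have
\[
 \|P_\H(h,0)\|=\|\Gamma(I+\Gamma^2)^{-1/2}h\| \quad\text{and}\quad
 \|(h,\Gamma h)\|=\|(I+\Gamma^2)^{1/2}h\| .
\]
So $\|X\|=\|\Gamma(I+\Gamma^2)^{-1}\|\le\eps$.

Since $\fK$ has trivial commutant, every module map $Y:\P\to\K$ has the form
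$Y(h,\Gamma h)=(\lambda_1h,\lambda_2\Gamma h)$ for scalars $\lambda_i$. It satisfies
$P_\H Y=X$ exactly when $\lambda_1-\lambda_2=1$. Testing on functions supported in
each of the two intervals then gives
\[ \|Y\|\ge\max\{|\lambda_1|,|\lambda_2|\}/\sqrt2>1/3 . \]
Thus $\begin{sbmatrix}0&0\\X&0\end{sbmatrix}$ has norm at most $\eps$ on $\P\oplus\H$,
while all of its liftings to $\P\oplus\K$ have norm greater than $1/3$.
\end{eg}

\section{Complete Nevanlinna--Pick Kernels}\label{S:NP}

It remains to prove the two concrete statements from the introduction.

\begin{proof}[\textbf{Proof of Theorem~\ref{T:mult}}]
Suppose that $\A=\Mult(\H_s)$, where $s$ is a complete Nevanlinna--Pick kernel on
$\Omega$. Compressing to the spaces $\spn\{s_x:x\in F\}$, for finite $F\subset\Omega$,
identifies $\A$ with a weak-$*$ closed subalgebra of a product of matrix algebras. The
quotients in Lemma~\ref{L:limit} are the multiplier algebras of the restrictions of
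$s$ to finite sets. By \eqref{E:cnp} and the result quoted after it, each is a finite
direct sum of weak-$*$ continuous complete quotients of algebras $\fL_n$. The matrix
unit balls of $\fA_n$ are weak-$*$ dense in those of $\fL_n$, so these finite
dimensional algebras are also complete quotients of $\fA_n$. By Lemma~\ref{L:limit}
and Theorem~\ref{T:main}(i), $\A$ has commutant lifting.

Conversely, suppose that $\A=\Mult(\H_k)$ has commutant lifting. Call a vector $\xi$
in a module a \emph{$y$-eigenvector} if $a^*\xi=\ol{a(y)}\xi$ for all $a\in\A$. Let
$\P_x$ be the minimal extremal co-extension of evaluation at $x$. It is generated by a
unit $x$-eigenvector $e_x$. Any $y$-eigenvector in $\P_x$ which is orthogonal to $e_x$
is orthogonal to $\A e_x$, and so is zero. In particular, the $x$-eigenvectors are the
multiples of $e_x$. A reducing projection must then fix or annihilate $e_x$, so $\P_x$
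is irreducible. Partition $\Omega$ according to the unitary equivalence class of
$\P_x$.

Fix one part, and a point $o$ in it. For each $y$ in this part, there is a
$y$-eigenvector $s_y\in\P_o$ with $\ip{e_o,s_y}=1$. Put $s(x,y)=\ip{s_y,s_x}$. If
$\J=\{a\in\A:a(o)=0\}$, then $[\J\P_o]=\{e_o\}^\perp$. By
Theorem~\ref{T:beurling}(iii), there is a net of rows $b$ over $\J$ with
\[ b(x)b(y)^*s(x,y)=\ip{bb^*s_y,s_x}\longrightarrow s(x,y)-1 . \]
Hence $s$ has no zeros on this part, and $1-1/s$ is positive semidefinite. That is,
$s$ has the form \eqref{E:cnp}. Set $s=0$ between different parts. Then $s$ is a
complete Nevanlinna--Pick kernel. The space $\H_s$ is the co-invariant subspace
spanned by the $s_y$ in the direct sum of the modules $\P_o$. So $\A$ is contained
completely contractively in $\Mult(\H_s)$.

For the reverse inclusion, let $\K$ be an extremal co-extension of $\H_k$, and let $y$
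lie in the part containing $o$. Apply Lemma~\ref{L:minimal} to the $y$-eigenvectors
$s_y$ and $k_y$. This gives an operator $V_y:\P_o\to\K$ with $V_ys_y=k_y$, which
intertwines both $\A$ and $\A^*$. By Schur's lemma, $V_x^*V_y$ is a scalar $g(x,y)$
when $x$ and $y$ lie in the same part. Otherwise it is zero, and we put $g(x,y)=0$.
The kernel $g$ is positive semidefinite, and
\[ k(x,y)=\ip{V_ys_y,V_xs_x}=g(x,y)s(x,y) . \]
By the Schur product theorem, every contractive matrix multiplier of $\H_s$ is a
contractive multiplier of $\H_k$.
\end{proof}

The kernel $k$ itself need not be a complete Nevanlinna--Pick kernel, as the Bergman
space of the disk shows.

In the last proof, the identification of the extremal tuples extends that of Richter
and Sundberg \cite{RS} for finite commuting row contractions.

\begin{proof}[\textbf{Proof of Theorem~\ref{T:tuples}}]
For a commuting tuple $S$, write $\Phi_S(t)=\sum c_\alpha S^\alpha tS^{*\alpha}$. Let
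$\Lambda=\{\alpha:c_\alpha>0\}$. The commuting tuples with $\Phi_S(I)\le I$ correspond
to the row contractions $[c_\alpha^{1/2}S^\alpha]_{\alpha\in\Lambda}$. These are
singled out among all row contractions by polynomial relations. So they are the
modules over a quotient $\A$ of $\fA_{|\Lambda|}$, and $\A$ has commutant lifting. We
must show that $M$ and $U$ are extremal, and that the co-extension exists. We will use
the identity
\[ \sum_{N\ge0}\Phi_S^N(t)=\sum_\gamma a_\gamma S^\gamma tS^{*\gamma}
 \quad\text{for } t\ge0 , \]
understood in the sense of quadratic forms.

The recursion $a_\gamma=\sum_\alpha c_\alpha a_{\gamma-\alpha}$, for $\gamma\ne0$,
shows that $M$ is bounded and $\Phi_M(I)=I-11^*$. If a module $S$ co-extends $M$, then
$S_i^*1=0$ for all $i$, so $11^*\le I-\Phi_S(I)$. Hence $\sum_N\Phi_S^N(11^*)\le I$,
and $\|S^\gamma1\|^2\le1/a_\gamma=\|z^\gamma\|^2$. But $S^\gamma1$ projects onto
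$z^\gamma$. So $S^\gamma1=z^\gamma$, and $M$ is extremal.

Next let $U$ be normal with $\Phi_U(I)=I$, and put $u_\alpha=c_\alpha^{1/2}U^\alpha$.
A co-extension of $U$ gives a commuting row contraction with entries
$\begin{sbmatrix}u_\alpha&0\\B_\alpha&C_\alpha\end{sbmatrix}$. Put
$G=\sum B_\alpha B_\alpha^*$ and $\Psi(t)=\sum C_\alpha tC_\alpha^*$. Contractivity
gives $\sum B_\alpha u_\alpha^*=0$ and $G\le I-\Psi(I)$. Commutativity gives
\[ B_\alpha u_\beta+C_\alpha B_\beta=B_\beta u_\alpha+C_\beta B_\alpha . \]
Multiply on the right by $u_\beta^*$, which commutes with $u_\alpha$, and sum over
$\beta$. We get $B_\alpha=\sum_\beta C_\beta B_\alpha u_\beta^*$. Hence
$B_\alpha B_\alpha^*\le\Psi(B_\alpha B_\alpha^*)$, and $G\le\Psi(G)$. Therefore
$NG\le\sum_{l<N}\Psi^l(G)\le I$ for all $N$. So $G=0$, and $U$ is extremal.

To construct the co-extension, let $D=(I-\Phi_T(I))^{1/2}$, and let $Q$ be the strong
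limit of $\Phi_T^N(I)$. Since $\Phi_T(Q)=Q$, the formula
$S_i^*Q^{1/2}h=Q^{1/2}T_i^*h$ defines a commuting tuple $S$ on $\H_0=[Q^{1/2}\H]$ with
$\Phi_S(I)=I$. The map
\[ h\mapsto\Big(\sum_\gamma a_\gamma z^\gamma\otimes DT^{*\gamma}h\Big)\oplus Q^{1/2}h \]
is an isometry, because $\sum_N\Phi_T^N(D^2)=I-Q$. It intertwines $T^*$ with
$(M^*\otimes I)\oplus S^*$.

Let $U$ be the minimal extremal co-extension of $S$, acting on $\N=[\A\H_0]$. By
commutativity, the row $u=[c_\alpha^{1/2}U^\alpha]:\N^{(\Lambda)}\to\N$ is a
contractive module map. Its adjoint is isometric on $\H_0$. So $u^*\H_0$ is a
co-invariant copy of $\H_0$ in the extremal module $\N^{(\Lambda)}$. By
Lemma~\ref{L:minimal}, $u^*|_{\H_0}$ extends to an isometric module map
$V:\N\to\N^{(\Lambda)}$. The module map $uV$ fixes $\H_0$, so $uV=I$. As $u$ is a
contraction, this forces $u^*=V$. Thus $\Phi_U(I)=uu^*=I$. Moreover $u^*$ is a module
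map, so each $U_i^*$ commutes with each $U_j$, and $U$ is normal.
\end{proof}

\end{document}
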